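\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\def\md#1{{\,({\rm mod}\ #1)}}

\title{A short construction of globally simple Heffter arrays $H(n;k)$ for $k\equiv 0,3\md{4}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An integer Heffter array $H(n;k)$ is an $n\times n$ array with $k$ entries in each row and column, in which all rows and columns sum to $0$ and the absolute values of the entries are $1,\dots,nk$. It is globally simple if the partial sums along each row and each column are distinct modulo $2nk+1$. Such an array gives two orthogonal $k$-cycle decompositions of $K_{2nk+1}$.

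Burrage, Cavenagh, Donovan and Yaz\i c\i\ constructed globally simple integer Heffter arrays when (a) $k\equiv 0\md{4}$; (b) $k\equiv 3\md{4}$ and $n\equiv 1\md{4}$; or (c) $k\equiv 3\md{4}$, $n\equiv 0\md{4}$ and $n-k$ is large enough. We give a short, self-contained proof of their theorem, in which a single estimate for alternating sums replaces the calculation of partial sums. The proof also removes the restriction on $n-k$ in (c).
\end{abstract}

\textbf{Keywords and MSC Code:} Heffter arrays; globally simple; orthogonal cycle decompositions. 05B30

\section{Introduction}

Heffter's first difference problem \cite{H} asks for a partition of $\{1,\dots,3m\}$ into triples which, with suitable signs, sum to $0$ modulo $6m+1$. Archdeacon \cite{A} introduced a two-dimensional version in order to embed complete graphs in surfaces; see \cite{PD} for a survey. We need only the square case. A {\em Heffter array} $H(n;k)$ is a partially filled $n\times n$ array of integers such that:
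\begin{itemize}
\item every {\em line}, that is, every row and every column, has $k$ filled cells;
\item the {\em support}, that is, the set of absolute values of the entries, is $\{1,\dots,nk\}$; and
\item every line has sum $0$ modulo $2nk+1$.
\end{itemize}
It is an {\em integer} Heffter array if every line has sum $0$ in $\mathbb{Z}$. An integer $H(n;k)$ exists precisely when $3\leq k\leq n$ and $nk\equiv 0,3\md{4}$ \cite{ADDY,DW}.

An ordering of a line is {\em simple} if its $k$ partial sums are distinct modulo $2nk+1$. If every line has a simple ordering, then the rows and the columns give two decompositions of $K_{2nk+1}$ into $k$-cycles. These are {\em orthogonal}: a cycle of one has at most one edge in common with a cycle of the other \cite{A}. Costa, Morini, Pasotti and Pellegrini \cite{CMPP} called a Heffter array {\em globally simple} if the {\em natural} orderings, left to right in rows and top to bottom in columns, are all simple. They constructed globally simple integer arrays for all admissible parameters with $k\leq 10$.

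Burrage, Cavenagh, Donovan and Yaz\i c\i\ \cite{BCDY} then dealt with $k\equiv 0\md{4}$, and with $k\equiv 3\md{4}$ when either $n\equiv 1\md{4}$, or $n\equiv 0\md{4}$, $n$ is large and $n-k\geq c\log^2 n$ for a suitable constant $c$. Their proof uses three families of arrays with $4p$ diagonals. It compares the partial sums of each family case by case, and for $n\equiv 0\md{4}$ it appeals to Iwaniec's bound on the Jacobsthal function. The classes $k\equiv 1,2\md{4}$ were recently treated in \cite{PKY,PY}, and \cite{PY} records that cases with $k\equiv 3\md{4}$, $n\equiv 0\md{4}$ and $n$ close to $k$ remain open.

We prove the following two theorems, which contain the main results of \cite{BCDY} and settle those open cases.

\begin{theorem}\label{main1}
A globally simple integer Heffter array $H(n;4p)$ exists for all $p\geq 1$ and $n\geq 4p$.
\end{theorem}

\begin{theorem}\label{main2}
A globally simple integer Heffter array $H(n;4p+3)$ exists for all $p\geq 0$ and $n\geq 4p+3$ with $n\equiv 0,1\md{4}$.
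\end{theorem}

Theorem \ref{main1} is proved in Section \ref{sec2} and Theorem \ref{main2} in Section \ref{sec3}.

\begin{corollary}
If $3\leq k\leq n$, $k\equiv 0,3\md{4}$ and $nk\equiv 0,3\md{4}$, then $K_{2nk+1}$ has two orthogonal decompositions into $k$-cycles.
\end{corollary}

Several ingredients come from earlier work, although we prove everything that the two theorems need. The plan of merging a support shifted array with a three-diagonal array, whose diagonals are spread out by a multiplier coprime to $n$, is that of \cite{BCDY}. The three-diagonal array is a variant of the $H(n;3)$ which \cite{ADDY} derives from the ladder current graphs of Youngs \cite{Y}. Two bands of diagonals whose sums cancel are used in \cite{DW,PKY,PY}. Alternating sums of monotone sequences are a classical tool for cyclic cycle systems; see \cite{K,R,BGL}.

Our contribution is the arrangement. Apart from one entry, each line of our $4p$-diagonal array consists of two alternating monotone runs, with gaps larger than $n$. The gaps absorb the effect of the three extra diagonals, whichever entries of those diagonals the line happens to meet. As a result, one argument covers all rows and all columns.

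We write $[n]=\{0,1,\dots,n-1\}$. Row and column indices are taken modulo $n$, and entries are integers. The {\em diagonals} are the sets $D_d=\{(i+d,i)\mid i\in[n]\}$, with $d$ taken modulo $n$. In its natural ordering a column meets the diagonals in the cyclic order $D_0,D_1,\dots,D_{n-1}$, and a row meets them in the reverse cyclic order. A {\em segment} of a sequence is a non-empty block of consecutive terms. Two elementary observations will be used.

\begin{lemma}\label{test}
Take a line of an integer $H(n;k)$, and list its entries in the cyclic order of their diagonals as $z,w_1,\dots,w_{k-1}$, starting from any entry $z$. If the sum $\sigma$ of every segment of $(w_1,\dots,w_{k-1})$ satisfies $0<|\sigma|\leq 2nk$, then the natural ordering of the line is simple.
\end{lemma}

\begin{proof}
Two congruent partial sums would split the line into two non-empty sets of cyclically consecutive entries, each with sum $0$ modulo $2nk+1$. The set that avoids $z$ would form a segment of $(w_1,\dots,w_{k-1})$.
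\end{proof}

\begin{lemma}\label{alt}
Let $g\geq 0$. Suppose that a sequence alternates in sign, and that the absolute values of its terms are monotone, exceed $g$, and differ from one another by more than $g$. Let $\sigma$ be the sum of a segment and let $w$ be the term of that segment with largest absolute value. Then $\sigma$ has the sign of $w$, and $g<|\sigma|\leq |w|$.
\end{lemma}

\begin{proof}
We may assume $w>0$. If $w=w_1>w_2>\cdots$ are the absolute values in the segment, then
$$\sigma=(w_1-w_2)+(w_3-w_4)+\cdots=w_1-(w_2-w_3)-(w_4-w_5)-\cdots.$$
Every bracket, and any unpaired last term, exceeds $g$.
\end{proof}

\section{Support shifted arrays and globally simple $H(n;4p)$}\label{sec2}

Throughout this section $p\geq 1$, $\gamma\in\{0,1\}$ and $n\geq 4p+\gamma$. We build an array $A_\gamma$ with support $\{\gamma n+1,\dots,(4p+\gamma)n\}$. The array $A_0$ will prove Theorem \ref{main1}, and $A_1$ will be used in Section \ref{sec3}.

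\subsection{Definition of the array $A_\gamma$}

List the even and the odd members of $[4p]$ as
\begin{eqnarray*}
(\alpha_0,\alpha_1,\dots,\alpha_{2p-1})&=&(4p-2,\,4p-4,\,\dots,\,2,\,0),\\
(\beta_0,\beta_1,\dots,\beta_{2p-1})&=&(4p-1,\,1,\,3,\,\dots,\,4p-3).
\end{eqnarray*}
For $j\in[2p]$ and $x\in[n]$, place
\begin{eqnarray}
(-1)^j\big((\alpha_j+\gamma)n+x+1\big)&\mbox{in cell}&(x+j,\,x+2p)\in D_{n-2p+j},\label{bandA}\\
-(-1)^j\big((\beta_j+\gamma)n+x+1\big)&\mbox{in cell}&(x+j,\,x-\gamma)\in D_{\gamma+j}.\label{bandB}
\end{eqnarray}
This fills the diagonals $D_\gamma,\dots,D_{\gamma+2p-1}$ and $D_{n-2p},\dots,D_{n-1}$, which are distinct because $n\geq 4p+\gamma$. We call $\alpha_j$ the {\em level} of the entry (\ref{bandA}) and $\beta_j$ the level of the entry (\ref{bandB}). The entries of level $\ell$ have absolute values $(\ell+\gamma)n+1,\dots,(\ell+\gamma+1)n$, and each $\ell\in[4p]$ occurs on exactly one diagonal. So the support is as claimed.

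\begin{example}
The array $A_0$ for $n=9$ and $p=2$, a globally simple $H(9;8)$.
\begin{center}
\begin{scriptsize}
$\begin{array}{|c|c|c|c|c|c|c|c|c|}\hline
-64&-7&26&-45&55& &52&-35&18\\ \hline
10&-65&-8&27&-37&56& &53&-36\\ \hline
-28&11&-66&-9&19&-38&57& &54\\ \hline
46&-29&12&-67&-1&20&-39&58& \\ \hline
 &47&-30&13&-68&-2&21&-40&59\\ \hline
60& &48&-31&14&-69&-3&22&-41\\ \hline
-42&61& &49&-32&15&-70&-4&23\\ \hline
24&-43&62& &50&-33&16&-71&-5\\ \hline
-6&25&-44&63& &51&-34&17&-72\\ \hline
\end{array}$
\end{scriptsize}
\end{center}
\end{example}

\subsection{Row sums and column sums}

Grouping consecutive terms in pairs gives
$$\sum_{j}(-1)^j\alpha_j=2p\qquad\mbox{and}\qquad\sum_j(-1)^j\beta_j=(4p-2)-2(p-1)=2p.$$
In a row, the entries (\ref{bandA}) and (\ref{bandB}) with the same $j$ have the same $x$. Hence the row sum is $n\sum_j(-1)^j(\alpha_j-\beta_j)=0$. In a column, the $2p$ entries (\ref{bandA}) all have the same $x$, so they sum to $n\sum_j(-1)^j\alpha_j=2pn$. Likewise the entries (\ref{bandB}) sum to $-2pn$. Thus every line of $A_\gamma$ has sum $0$.

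\subsection{Distinct partial sums}

Fix a line. Let $z$ be its entry on $D_\gamma$, let $U$ be the sequence of its entries on $D_{\gamma+1},\dots,D_{\gamma+2p-1}$, and let $V$ be the sequence of its entries on $D_{n-2p},\dots,D_{n-1}$. The signs and levels do not depend on the line:
$$\begin{array}{c|c|cccc|ccccc}
 &z&\multicolumn{4}{c|}{U}&\multicolumn{5}{c}{V}\\ \hline
\mbox{sign}&-&+&-&\cdots&+&+&-&\cdots&+&-\\
\mbox{level}&4p-1&1&3&\cdots&4p-3&4p-2&4p-4&\cdots&2&0
\end{array}$$

\begin{lemma}\label{key}
The sum $\sigma$ of any segment of the concatenation $(U,V)$ satisfies $\gamma n<|\sigma|\leq 8pn$. If the segment lies inside $U$ or inside $V$, then $|\sigma|\leq 4pn$.
\end{lemma}

\begin{proof}
The absolute values of the terms of $U$ and $V$ exceed $\gamma n$ and are at most $4pn$. When two levels differ by at least $2$, the corresponding absolute values differ by more than $n$. So Lemma \ref{alt} applies to each of $U$ and $V$ with $g=\gamma n$, and this deals with segments inside $U$ or $V$.

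Any other segment is a final segment of $U$ followed by an initial segment of $V$. In these two parts, the terms of largest absolute value are the last term of $U$ and the first term of $V$, and both are positive. By Lemma \ref{alt}, $\sigma$ is a sum of two numbers in the interval $(\gamma n,4pn]$.
\end{proof}

Now take $\gamma=0$ and $k=4p$. Then $A_0$ is an integer $H(n;k)$ and $8pn=2nk$, so $A_0$ is globally simple by Lemmas \ref{test} and \ref{key}. This proves Theorem \ref{main1}.

\section{Globally simple Heffter arrays $H(n;4p+3)$}\label{sec3}

In this section $k=4p+3\leq n$ and $n\equiv 0,1\md{4}$. The array $A_1$ leaves unused the $n$ smallest and the $2n$ largest members of $\{1,\dots,nk\}$. We place these on three further diagonals.

\subsection{Definition of the array $L$}

\begin{lemma}\label{ladder}
There are integers $u_0,\dots,u_{n-1}$ such that, with subscripts modulo $n$,
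$$\{|u_i| : i\in[n]\}=\{1,3,\dots,2n-1\}\quad\mbox{and}\quad\{|u_i+u_{i+1}|/2 : i\in[n]\}=\{1,2,\dots,n\}.$$
\end{lemma}

\begin{proof}
Take the absolute values to be $1,\,2n-1,\,3,\,2n-3,\dots$; that is, $|u_i|=i+1$ for even $i$ and $|u_i|=2n-i$ for odd $i$. Let $h=n/2-2$ if $n\equiv 0\md{4}$ and $h=(n-1)/2$ if $n\equiv 1\md{4}$, so that $h$ is even. Start with $u_0=1$ and change sign at every step, except for the step from $u_h$ to $u_{h+1}$.

For $0\leq i\leq n-2$, the value of $|u_i+u_{i+1}|/2$ is $n-1-i$ if $i\neq h$, and is $n$ if $i=h$. Only the value $n-1-h$ is still missing. There are $n-2$ changes of sign, so $u_{n-1}=n+1$ if $n$ is even and $u_{n-1}=-n$ if $n$ is odd. In both cases $|u_{n-1}+u_0|/2=n-1-h$.
\end{proof}

Let $t=\lfloor (n-1)/2\rfloor$. If $n$ is odd then $t$ divides $n-1$, and if $n\equiv 0\md{4}$ then $t$ is an odd divisor of $n-2$. Hence $\gcd(t,n)=1$. Put $N=2n(k-1)+1$, and define $L$ by placing, for each $i\in[n]$,
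\begin{eqnarray*}
-(u_{i-1}+u_i)/2&\mbox{in cell}&(it,\,it)\in D_0,\\
(u_i+N)/2&\mbox{in cell}&(it+t,\,it)\in D_t,\\
(u_i-N)/2&\mbox{in cell}&(it,\,it+t)\in D_{n-t}.
\end{eqnarray*}
Since $\gcd(t,n)=1$, this fills the three diagonals. Row $it$ contains $-(u_{i-1}+u_i)/2$, $(u_{i-1}+N)/2$ and $(u_i-N)/2$, which sum to $0$. The same holds for column $it$, with $u_{i-1}$ and $u_i$ interchanged.

By Lemma \ref{ladder}, the support of $D_0$ is $\{1,\dots,n\}$. The entries on $D_t$ are positive and those on $D_{n-t}$ are negative. Their absolute values $(N\pm u_i)/2$ make up the set $\{(4p+1)n+1,\dots,nk\}$.

If $p=0$ then $L$ is an integer $H(n;3)$. It is globally simple because any two partial sums of a line differ by an entry or its negative. From now on $p\geq 1$.

\subsection{Merging $L$ with $A_1$}

Since $n\geq 4p+3$, we have
\begin{equation}\label{order}
0<2p<t<n-t<n-2p.
\end{equation}
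So $L$ occupies only cells that are empty in $A_1$. Let $B$ be the union of the two arrays. Their supports partition $\{1,\dots,nk\}$ and all their lines sum to $0$, so $B$ is an integer $H(n;k)$.

\begin{example}
The array $B$ for $n=12$ and $p=2$, a globally simple $H(12;11)$. Here $t=5$, $(u_i)=(1,-23,3,-21,5,19,-7,17,-9,15,-11,13)$, and the entries of $L$ are in bold.
\begin{center}
\begin{scriptsize}
$\begin{array}{|c|c|c|c|c|c|c|c|c|c|c|c|}\hline
\mathbf{-7}&-22&47&-72&85&\mathbf{-120}& &\mathbf{127}&82&-59&36&-97\\ \hline
-98&\mathbf{-12}&-23&48&-61&86&\mathbf{-111}& &\mathbf{123}&83&-60&25\\ \hline
26&-99&\mathbf{-2}&-24&37&-62&87&\mathbf{-126}& &\mathbf{128}&84&-49\\ \hline
-50&27&-100&\mathbf{9}&-13&38&-63&88&\mathbf{-131}& &\mathbf{122}&73\\ \hline
74&-51&28&-101&\mathbf{-4}&-14&39&-64&89&\mathbf{-125}& &\mathbf{129}\\ \hline
\mathbf{121}&75&-52&29&-102&\mathbf{11}&-15&40&-65&90&\mathbf{-132}& \\ \hline
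 &\mathbf{130}&76&-53&30&-103&\mathbf{-6}&-16&41&-66&91&\mathbf{-124}\\ \hline
\mathbf{-114}& &\mathbf{115}&77&-54&31&-104&\mathbf{-1}&-17&42&-67&92\\ \hline
93&\mathbf{-118}& &\mathbf{110}&78&-55&32&-105&\mathbf{8}&-18&43&-68\\ \hline
-69&94&\mathbf{-113}& &\mathbf{116}&79&-56&33&-106&\mathbf{-3}&-19&44\\ \hline
45&-70&95&\mathbf{-119}& &\mathbf{109}&80&-57&34&-107&\mathbf{10}&-20\\ \hline
-21&46&-71&96&\mathbf{-112}& &\mathbf{117}&81&-58&35&-108&\mathbf{-5}\\ \hline
\end{array}$
\end{scriptsize}
\end{center}
\end{example}

\subsection{Distinct partial sums}

Fix a line of $B$, and let $z$, $U$ and $V$ be its entries from $A_1$, as in Section \ref{sec2}. Let $a$, $-b$ and $e$ be its entries on $D_t$, $D_{n-t}$ and $D_0$. Then
$$a-b+e=0,\qquad 0<|e|\leq n,\qquad (4p+1)n<a,b\leq nk.$$
By (\ref{order}), the entries that follow $z$ in the cyclic order of diagonals are
$$U,\ a,\ -b,\ V,\ e.$$
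Let $S$ be a segment of this sequence and let $\sigma$ be its sum.

\begin{itemize}
\item[1.] Suppose that $S$ contains both or neither of $a$ and $-b$. If $S$ has no term from $U$ or $V$, then $S$ is $(a,-b)$ or $(e)$, and $|\sigma|=|e|$. Otherwise the terms of $S$ from $U$ and $V$ form a segment of $(U,V)$. By Lemma \ref{key}, their sum has absolute value greater than $n$ and at most $8pn$. The remaining terms contribute $0$ or $\pm e$. In either case $0<|\sigma|\leq (8p+1)n$.

\item[2.] Suppose that $S$ contains exactly one of $a$ and $-b$. Then $S$ ends at $a$ or begins at $-b$. Its other terms are a (possibly empty) segment of $U$ or of $V$, and perhaps $e$. By Lemma \ref{key}, they contribute at most $(4p+1)n$ in absolute value, which is less than both $a$ and $b$. So $0<|\sigma|\leq nk+(4p+1)n$.
\end{itemize}

In both cases $0<|\sigma|\leq 2nk$, so $B$ is globally simple by Lemma \ref{test}. This proves Theorem \ref{main2}.

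\section{Conclusion and Future Work}

Theorems \ref{main1} and \ref{main2} cover every pair $(n,k)$ with $k\equiv 0,3\md{4}$ for which an integer $H(n;k)$ exists. The proof of Lemma \ref{test} works for any modulus larger than $2nk$. Hence, as for the arrays of \cite{BCDY}, the partial sums are also distinct modulo $2nk+2$. By \cite{CMPP}, this gives two orthogonal $k$-cycle decompositions of $K_{2nk+2}$ with a $1$-factor removed.

Globally simple integer arrays $H(n;k)$ with $n\geq k$ are constructed for $k\equiv 1\md{4}$ and $n\equiv 0,3\md{4}$ in \cite{CMPP} (for $k=5,9$) and \cite{PKY} (for $k\geq 13$). They are constructed for $k\equiv 2\md{4}$, $k\geq 6$ and $n$ even in \cite{PY}. Combined with these results, our theorems complete the spectrum: a globally simple integer $H(n;k)$ exists if and only if $3\leq k\leq n$ and $nk\equiv 0,3\md{4}$.

It would be interesting to know whether Lemma \ref{alt} also leads to short proofs for $k\equiv 1,2\md{4}$. We have not considered the compatibility condition on orderings that is needed for biembeddings; for this see \cite{A,CDY}.

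\end{document}
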